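# Magnetic response of holographic Lifshitz superconductors beyond perturbation theory: critical field, vortices and droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full nonlinear Maxwell–scalar equations of the probe $s$-wave holographic superconductor in a uniform magnetic field $B$. For the Lifshitz black hole with $1\le z<2$ and $m^2\ge-(z+1)$, we prove that the critical field $B_{c2}$ of the linearized theory is the exact thermodynamic phase boundary at every temperature. For $B\ge B_{c2}$, every periodic or localized condensate, of any amplitude, has a higher free energy than the normal state. For every $0<B<B_{c2}$, exact vortex lattices exist and have a lower one. The transition is of second order. The same statements hold on the Lifshitz soliton for $z>0$ and $m^2\ge-(z+2)$. In both backgrounds exact droplets exist for all $0<B<B_{c2}$, but they are never local minima of the free energy. The proof rests on a Bogomolny-type inequality in which Coulomb repulsion replaces the missing quartic coupling.

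## 1 Introduction and motivations

Gauge/gravity duality [1] turns questions about strongly coupled matter into problems of classical field theory. It extends to critical points with the Lifshitz scaling

$$t\to\lambda^z t,\qquad x^i\to\lambda x^i, \tag{1}$$

whose dual geometries and black holes were found in [2, 3]. A charged scalar and a Maxwell field on such a background give a Lifshitz version of the holographic superconductor [4, 5].

In a magnetic field the condensate cannot be homogeneous. Its linearized equation has localized droplet solutions [5, 6]. Maeda, Natsuume and Okamura superposed these into a vortex lattice and computed its free energy to second order in $B_{c2}-B$ [7]. Linear droplets on the AdS soliton were studied in [8]. Lala [9] extended both linear constructions to Lifshitz backgrounds and found that their planar profiles do not depend on $z$. Further Lifshitz results are in [10]. Later work derived the dual Ginzburg–Landau (GL) theory near the critical temperature [11]. Nonlinear droplets, vortices and lattices have been constructed numerically, for particular models and parameters [12–14].

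These methods do not show that $B_{c2}$ is the phase boundary. A condensate of finite amplitude can push the bulk flux aside, and it might win at a field where the normal state is still linearly stable. This happens in GL theory when the quartic coupling is small, and the bulk action here has no quartic coupling at all. The same probe model does have a first-order transition at low temperature when it is driven by a superflow [15]. In a magnetic field, a second-order transition was suggested in [5] and supported perturbatively in [7]. We know of no argument that excludes a competing large condensate, even for $z=1$ and $m^2=-2$.

We therefore address three questions.

(i) Is the normal state the global minimum of the free energy for all $B\ge B_{c2}$, at any temperature?

(ii) Do the lattices and droplets of [9] have exact counterparts in the whole range $0<B<B_{c2}$?

(iii) Can a droplet be an equilibrium state?

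For the parameters given in the abstract, the answers are yes, yes and no.

Several ingredients are borrowed. Dutour [17] used the Bogomolny identity [16] to locate the normal phase of periodic GL theory, and his is the closest result of this kind. Identities with a general function of $|\psi|$ occur for generalized self-dual vortices [18]. We eliminate the electric potential as Benci and Fortunato do [19], and construct lattices by minimization as Odeh does [20]. The new step is the lower bound (31), which needs no self-interaction and is sharp at $B_{c2}$.

Section 2 proves this bound on the black hole and constructs the vortex lattices. Section 3 treats the soliton and the droplets. Section 4 states the conclusions and their limits.

## 2 Vortex solution

The background is the Lifshitz black hole [3]

$$ds^2=-\frac{f}{u^{2z}}dt^2+\frac{dx^2+dy^2}{u^2}+\frac{du^2}{u^2f},\qquad f=1-u^{z+2}, \tag{2}$$

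with boundary $u=0$ and horizon $u=1$. The chemical potential $\mu\neq0$ and the field $B>0$ are measured in units of $\beta^z$ and $\beta^2$, where $\beta^z=4\pi T/(z+2)$. Arbitrary $\mu$ thus means arbitrary temperature. In the probe limit the matter action is

$$\mathcal S_M=\int d^4x\sqrt{-g}\Big(-\tfrac14F_{\mu\nu}F^{\mu\nu}-|D_\mu\psi|^2-m^2|\psi|^2\Big),\qquad D_\mu=\partial_\mu-iA_\mu . \tag{3}$$

In this section $1\le z<2$ and $m^2\ge-(z+1)$. As in [7, 9], the boundary gauge field is fixed and the slower falloff of $\psi$ vanishes. The normal state is

$$\psi=0,\qquad A_t=\phi_0\equiv\mu(1-u^{2-z}),\qquad A^0=\tfrac B2(x\,dy-y\,dx). \tag{4}$$

**The free energy.** In the gauge $A_u=0$ we write a general static configuration as

$$\psi=u\chi,\qquad A_t=\phi_0\zeta,\qquad A_i=A^0_i+a_i, \tag{5}$$

with $\chi=0$, $\zeta=1$ and $a_i=0$ at $u=0$. We put $s=|\chi|$ and $b=\partial_xa_y-\partial_ya_x$.

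The spatial domain $\Sigma$ is either the plane or a lattice cell of any shape with $B|\Sigma|\in2\pi\mathbb N$. On a cell, $a$ and $\zeta$ are periodic and $\chi$ is periodic under magnetic translations.

To reuse the formulas in Section 3, we set $p=z$, so that $f=1-u^{p+2}$, and define

$$\nu=m^2+p+1\ge0,\qquad V=\frac{\nu}{u^2}+u^p,\qquad W=\frac{u^{2z-2}\phi_0^2}{f},\qquad W_m=\max W . \tag{6}$$

With $\parallel$ denoting the $(x,y)$ directions, we abbreviate

$$\begin{aligned}
&\int\equiv\int_\Sigma d^2x\int_0^1du\,u^{1-p}, &&|\nabla q|^2=fq_u^2+|\nabla_\parallel q|^2,\\
&|D\chi|^2=f|\chi_u|^2+|D_\parallel\chi|^2, &&|da|^2=f|\partial_ua|^2+b^2 .
\end{aligned} \tag{7}$$

Insert (5) in (3), integrate by parts in $u$, and use $(u^{z-1}\phi_0')'=0$. The free energy relative to the normal state becomes

$$\Omega[\chi,a]=\int\Big(\tfrac12|da|^2+|D\chi|^2+Vs^2\Big)-\mathcal E[s], \tag{8}$$

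$$\mathcal E[s]=\min_\zeta\int W\Big(\tfrac12|\nabla\zeta|^2+\zeta^2s^2\Big). \tag{9}$$

The Euler–Lagrange equation of (9) is Gauss's law. Its solution is unique by strict convexity, and truncation shows that $0\le\zeta\le1$. We admit all $(\chi,a)$ that obey the boundary conditions and have finite $\int(|da|^2+|D\chi|^2)$. Because of the sign in (8), *every trial function $\zeta$ gives a lower bound on $\Omega$*.

The lowest eigenvalue of $-D_\parallel^2$ in the normal state is $B$. The linear critical field of [7, 9] is therefore the number $B_{c2}$ for which

$$Q[\alpha]=\int\Big(f\alpha_u^2+(V-W+B_{c2})\alpha^2\Big)\ge0 \tag{10}$$

holds for all $\alpha$, with a radial zero mode $\alpha_0(u)$.

If $B_{c2}\le0$, the choice $\zeta=1$ gives $\Omega\ge\int(\frac12|da|^2+|D_\parallel\chi|^2)$. This is positive except in the normal state. From now on we assume $B_{c2}>0$.

**Linear inequalities.** Let $\mathcal D=u^{p-1}\partial_u u^{1-p}f\partial_u$. For $N(u)>0$ and $q$ vanishing near the boundary, integration by parts gives

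$$\int f\big((Nq)_u\big)^2=\int\big(fN^2q_u^2-N(\mathcal DN)q^2\big). \tag{11}$$

For $N=u^{p/2}$ one has $-\mathcal DN\ge p^2N/4u^2$. If $f$ is replaced by the smaller function $1-u^2$, then $N=u^p$ satisfies $-\mathcal DN=2pN$. Hence, for $q|_{u=0}=0$,

$$\int fq_u^2\ge\frac{p^2}{4}\int\frac{q^2}{u^2},\qquad \int fq_u^2\ge U\int q^2,\qquad U\equiv\max\Big(2p,\frac{p^2}4\Big). \tag{12}$$

On the black hole $U=2z$.

We also have $\int Wq^2\le C_0\int W|\nabla q|^2$, with $C_0=1/(2-z)$. Indeed, $y=\phi_0q$ vanishes at both ends, and $\int_0^1u^{1-z}Wfq_u^2\,du=\int_0^1u^{z-1}y_u^2\,du$. By Cauchy–Schwarz, $y(u)^2$ is at most $C_0(1-u^{2-z})\le C_0f$ times this integral. Finally $u^{1-z}Wq^2\le y^2/f$.

Now let $\zeta$ be the minimizer of (9) for $s$, and let $\sigma=\tilde s^2-s^2$. The functional (9) for $\tilde s$, evaluated at $\zeta-q$, equals

$$\mathcal E[s]+\int W\zeta^2\sigma+\int W\big(\tfrac12|\nabla q|^2+q^2\tilde s^2-2\zeta q\sigma\big).$$

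Minimizing over $q$ gives

$$-2C_0\int W\sigma^2\le\mathcal E[\tilde s]-\mathcal E[s]-\int W\zeta^2\sigma\le0 . \tag{13}$$

**A bound on the electric potential.** Beyond (12), the lower bound on $\Omega$ uses one property of the background. There is a bounded function $X(u)$, smooth for $u>0$, such that

$$0\le X\le V,\qquad \mathcal DX\le\tfrac83UV,\qquad W\le\tfrac{25}4\Lambda,\quad\text{where}\quad \Lambda\equiv\tfrac45B_{c2}+\tfrac43U+X. \tag{14}$$

We show that $X=(5\nu/z)\,e^{-2v}$, with $v=u^z$, has this property.

Put $\delta=2-2/z\in[0,1)$. Then $f=1-v^{3-\delta}$ and $(3/2)^\delta\le z\le2^\delta$. Since $u^2\le v$, we have $u^2X\le5\nu/(2e)\le\nu$, which is the first condition.

Next, $u^2\mathcal D=z^2v^2\partial_vf\partial_v$ and $4f-2f_v\le4+v(6-4v)\le25/4$. Therefore

$$u^2\mathcal DX=5z\nu\,v^2e^{-2v}(4f-2f_v)\le\tfrac{125}{4}e^{-2}z\nu\le\tfrac{16}3z\nu ,$$

which is the second condition.

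For the third, write

$$W=\hat\mu^2\,\frac{v^\delta L^2}{f},\qquad L=\int_v^1x^{-\delta}dx,\qquad\hat\mu=(1-\delta)\mu . \tag{15}$$

At fixed $v$, each of $v^\delta$, $L$ and $1/f=\sum_n v^{n(3-\delta)}$ is log-convex in $\delta$. It is therefore enough to bound $W/\hat\mu^2$ at the two endpoints.

- At $\delta=0$ it equals $\omega(v)\equiv(1-v)/(1+v+v^2)\le1$.
- At $\delta=1$ it equals $v\ln^2v/(1-v^2)=y^2/(2\sinh y)$, with $y=-\ln v$. This is at most $\sqrt6/4<2/3$, because $\sinh y\ge y+y^3/6$.

Both endpoint values are also at most $(1-v)/(1+v)\le e^{-2v}$. Thus

$$W\le\hat\mu^2\min\big((2/3)^\delta,\;e^{-2v}\big). \tag{16}$$

To bound $\hat\mu$ we use (10), which in the variable $v$ reads

$$\hat\mu^2\int_0^1\frac{L^2}{f}\alpha^2dv\le\int_0^1\Big(z^2f\alpha_v^2+\big(v^{1-\delta}+B_{c2}v^{-\delta}+\nu v^{-2}\big)\alpha^2\Big)dv . \tag{17}$$

Take $\alpha=v-\frac23v^2$. The integrals of $(1-v^3)\alpha_v^2$, $v\alpha^2$, $\alpha^2$, $\alpha^2/v$ and $\alpha^2/v^2$ are $\frac{133}{540}$, $\frac{31}{540}$, $\frac4{45}$, $\frac16$ and $\frac{13}{27}$. By $f\le1-v^3$ and Hölder's inequality, the right side of (17) is at most

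$$\tfrac{41}{135}\,4^\delta+\tfrac4{45}\big(\tfrac{15}8\big)^\delta B_{c2}+\tfrac{13}{27}\nu .$$

On the left, convexity of $x^{-\delta}$ gives $L^2/f\ge\omega\,\big(\frac{1+v}2\big)^{-2\delta}$. Elementary integration gives

$$\begin{aligned}
I\equiv\int_0^1\omega\alpha^2dv&=\frac{79}{54}-\frac{7\pi}{6\sqrt3}+\frac{11}{18}\ln3=0.018237\ldots>\frac{41}{2250},\\
\int_0^1v\,\omega\alpha^2dv&=\frac{238}{135}+\frac{5\pi}{18\sqrt3}-\frac{37}{18}\ln3=0.008537\ldots<\frac I2 .
\end{aligned} \tag{18}$$

By Jensen's inequality, the integral on the left of (17) is at least $(16/9)^\delta I$. Hence

$$\hat\mu^2\le\big(\tfrac9{16}\big)^\delta\Big(\tfrac{50}3\,4^\delta+5\big(\tfrac{15}8\big)^\delta B_{c2}+27\nu\Big). \tag{19}$$

(For $z=1$, $m^2=-2$ and $B_{c2}\to0$ this says $|\mu|\le4.09$, consistent with the critical value $4.07$ quoted in [7].)

Use the first bound in (16) on the first two terms of (19), and the second bound on the last term. This gives

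$$W\le\tfrac{50}3z+5B_{c2}+\tfrac{243}{8z}\,\nu e^{-2v}\le\tfrac{25}4\Lambda ,$$

and (14) is proved.

**Trial functions.** For $\theta\ge0$ let

$$S(\theta)=\sin\min(\theta,\tfrac\pi2),\qquad G(\theta)=\max\Big(0,\,1-\tfrac25\int_0^\theta S(\theta')\,d\theta'\Big). \tag{20}$$

Then $S^2+S'^2=1$, $S\le\theta$ and $|G'|\le\frac25S$. We need three further inequalities:

$$S^2-\theta^2G^2\ge\tfrac1{18}S^4, \tag{21a}$$

$$(SS')^2\big(\theta^{-2}+\tfrac43\big)\le1, \tag{21b}$$

$$\min(\theta^2,2)-S^2\ge\tfrac14\min(\theta^2,2)^2. \tag{21c}$$

To prove (21a) for $\theta\le\pi/2$, put $y=1-\cos\theta$. Then

$$\frac{\theta G}{S}=\Big(1-\frac25y\Big)\sum_{n\ge0}\frac{n!}{(2n+1)!!}\,y^n .$$

The coefficient of $y^n$ in this product is non-negative for $n\ge2$, since $n/(2n+1)\ge2/5$. The product is thus convex on $[0,1]$, with endpoint values $1$ and $3\pi/10<17/18$. So it is at most $1-y/18$, and its square is at most $1-y(2-y)/18=1-S^2/18$. For $\theta\ge\pi/2$ we have $S=1$, while $\theta G=\theta\max(0,3+\pi-2\theta)/5$ does not increase. This proves (21a).

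Inequality (21b) is $\sin^{-2}x\ge x^{-2}+\frac13$ at $x=2\theta<\pi$, and is trivial for larger $\theta$. Inequality (21c) follows from $\cos\theta\ge1-\theta^2/2$ if $\theta^2\le2$, and from $S\le1$ otherwise.

Given any admissible configuration, define

$$\ell=\sqrt{\Lambda/2},\qquad\theta=s/\ell,\qquad\tau=\ell S(\theta),\qquad R=\min(s^2,\Lambda). \tag{22}$$

The function $\tau$ follows $s$ at small amplitude and saturates at large amplitude, with $\tau^2\le R\le s^2$. We also define the $u$-dependent weights

$$w_1=\frac{4W}{25\Lambda},\qquad w_2=(1-w_1)\kappa,\qquad w_3=(1-w_1)(1-\kappa),\qquad\kappa=\frac{4U}{3\Lambda}. \tag{23}$$

By (14), the $w_k$ are non-negative and sum to one. We now bound the magnetic, radial and electric parts of $\Omega$ in turn.

**The magnetic part.** Fix $u$ and let $j=\operatorname{Im}(\bar\chi D_\parallel\chi)$, so that $|D_\parallel\chi|^2=|\nabla_\parallel s|^2+|j|^2/s^2$. Let $h(s)$ be a function with $h/s^2$ smooth in $s^2$ near $s=0$. Then

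$$\operatorname{curl}\frac{h\,j}{s^2}=\frac{h'}{s^2}\,\nabla_\parallel s\times j-h\,(B+b). \tag{24}$$

Vortices contribute no delta functions, because $hj/s^2$ is regular at the zeros of $\chi$. For fields of finite energy, (24) holds on almost every slice, by smooth approximation in a local Coulomb gauge.

Integrate (24) over $\Sigma$, and bound the first term on its right by $|j|^2/s^2+h'^2|\nabla_\parallel s|^2/4s^2$. The result is

$$\int|D_\parallel\chi|^2\ge\int\Big[h(B+b)+\Big(1-\frac{h'^2}{4s^2}\Big)|\nabla_\parallel s|^2\Big].$$

The function $h$ may depend on $u$, since no radial derivative has been taken.

Split $h=h_1+h_2$. For the first piece, $\frac12b^2+h_1b\ge-\frac12h_1^2$. For the second, integration by parts and (12) give

$$\int\big(\tfrac12f|\partial_ua|^2+h_2b\big)\ge\int\big(\tfrac U2|a|^2-|\nabla_\parallel h_2||a|\big)\ge-\int\frac{|\nabla_\parallel h_2|^2}{2U}.$$

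Thus

$$\int\big(\tfrac12|da|^2+|D_\parallel\chi|^2\big)\ge\int\Big[Bh-\tfrac12h_1^2+\Big(1-\frac{h'^2}{4s^2}-\frac{h_2'^2}{2U}\Big)|\nabla_\parallel s|^2\Big]. \tag{25}$$

We choose

$$h_1=w_1\tau^2+w_3R,\qquad h_2=w_2\tau^2,\qquad\text{so that}\quad h=\tau^2+w_3(R-\tau^2). \tag{26}$$

Since $\partial_s\tau^2=2\ell SS'$, convexity of the square gives $h'^2/4s^2\le(w_1+w_2)(SS'/\theta)^2+w_3$. Since $w_2\le\kappa$, we also have $h_2'^2/2U\le\frac43w_2(SS')^2$. By $S\le\theta$ and (21b), the sum of these two bounds is at most $w_1S'^2+w_2+w_3=1-w_1S^2$. Therefore

$$\int\big(\tfrac12|da|^2+|D_\parallel\chi|^2\big)\ge\int\Big(Bh-\tfrac12h_1^2+w_1S^2|\nabla_\parallel s|^2\Big). \tag{27}$$

**The radial part.** Apply (11), with $N=\ell$, to $s=\ell\theta$ and to $\tau=\ell S$, and subtract:

$$\int\big(fs_u^2+Vs^2\big)=\int\Big(f\tau_u^2+V\tau^2+f\ell^2S^2\theta_u^2+\Big(V-\frac{\mathcal D\ell}{\ell}\Big)(s^2-\tau^2)\Big).$$

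By (14), $\mathcal D\ell/\ell\le\mathcal D\Lambda/2\Lambda\le\kappa V$. Hence $V-\mathcal D\ell/\ell\ge(1-\kappa)V\ge w_3X$. Using $|\chi_u|\ge|s_u|$ and the definition of $Q$, we obtain

$$\int\big(f|\chi_u|^2+Vs^2\big)\ge Q[\tau]+\int\Big((W-B_{c2})\tau^2+f\ell^2S^2\theta_u^2+w_3X(R-\tau^2)\Big). \tag{28}$$

**The electric part.** Take $\zeta=G(\theta)$ in (9). Since $W=\frac{25}2w_1\ell^2$, the bound $|G'|\le\frac25S$ and (21a) give

$$\mathcal E[s]\le\int\Big(w_1S^2\big(f\ell^2\theta_u^2+|\nabla_\parallel s|^2\big)+W\tau^2-\tfrac{25}{36}w_1\tau^4\Big). \tag{29}$$

**The lower bound.** Add (27) and (28) and subtract (29). The planar gradient terms cancel, and the remaining radial gradient term is non-negative. This leaves

$$\Omega\ge Q[\tau]+\int\Big((B-B_{c2})\tau^2+\tfrac{25}{36}w_1\tau^4+w_3(B+X)(R-\tau^2)-\tfrac12h_1^2\Big).$$

By (21c), $R-\tau^2\ge R^2/2\Lambda$. By convexity, $h_1^2\le w_1\tau^4+w_3(1-\kappa)R^2$, where $1-\kappa=(\frac45B_{c2}+X)/\Lambda$. The terms in $X$ cancel, and

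$$\Omega\ge Q[\tau]+\int\Big((B-B_{c2})\tau^2+\tfrac7{36}w_1\tau^4+w_3\big(B-\tfrac45B_{c2}\big)\frac{R^2}{2\Lambda}\Big). \tag{30}$$

Finally, $R\ge\tau^2$ and $w_3\ge(1-w_1)\,4B_{c2}/5\Lambda$. Put $c_0=\big(B_{c2}/(5\max\Lambda)\big)^2$, which is at most $1/16$. We arrive at

$$\boxed{\;\Omega\ge Q[\tau]+\int\Big((B-B_{c2})\,\tau^2+c_0\,\tau^4\Big)\qquad\text{for all }B\ge\tfrac9{10}B_{c2}.\;} \tag{31}$$

No smallness or symmetry of the fields has been assumed. For $B\ge B_{c2}$ the right side is positive unless $\chi=0$. In that case $\Omega=\frac12\int|da|^2$, which is positive unless $a=0$.

**Exact vortex lattices.** Let $0<B<B_{c2}$ and let $\Sigma$ be a cell. Let $\gamma(x,y)$ be a lowest Landau level state on it; for one flux quantum this is the theta function of [7, 9]. Using (13) with $s=0$,

$$\Omega[\lambda\alpha_0\gamma,0]\le-\lambda^2(B_{c2}-B)\int\alpha_0^2|\gamma|^2+2C_0\lambda^4\int W\alpha_0^4|\gamma|^4 . \tag{32}$$

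So $\inf\Omega<0$.

For a bound from below, put $\bar s=\min(s,\sqrt{W_m})$ and take $\zeta=1-\bar s/\sqrt{W_m}$ in (9). Since $|\nabla s|\le|D\chi|$,

$$\Omega\ge\int\Big(\tfrac12|da|^2+\tfrac12|D\chi|^2-W_m\bar s^2\Big). \tag{33}$$

By (12), $\frac14\int|D\chi|^2$ dominates the negative term near $u=0$. Elsewhere that term has a bounded integral. Hence $\int(|da|^2+|D\chi|^2)$ is bounded along a minimizing sequence.

By (12), $a$ and $\chi$ are then bounded in $L^2$, so $\nabla\chi$ is bounded in $L^1_{\rm loc}$. Along a subsequence, $a$ converges weakly and $\chi$ converges almost everywhere. In fact $\chi$ converges in $L^2$, for two reasons.

- The region $u<u_0$ contributes $O(u_0^2)$ to $\int s^2$, by (12).
- On $u\ge u_0$, the function $s$ is bounded in $L^4$. To see this, use $\varrho=\int_u^1du/\sqrt f$ as the radius of a disc. The measure in (7) is $\varrho\,d\varrho\,d^2x$ times a smooth positive factor, so the four-dimensional Sobolev inequality applies.

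It follows that $a\chi$ converges as a distribution, so the first integral in (8) is lower semicontinuous. Also $|\mathcal E[s]-\mathcal E[\tilde s]|\le W_m\int|s^2-\tilde s^2|$, so $\mathcal E$ converges. The limit is a minimizer. It has $\Omega<0$, and hence $\chi\ne0$.

By (13), the first variation of $\mathcal E$ is $\int W\zeta^2\,\delta(s^2)$. The minimizer therefore solves the Maxwell–scalar equations weakly. This includes the $A_u$ equation, since any variation of $A_u$ is gauge equivalent to an admitted variation.

Regularity is standard [21]. Kato's inequality and $0\le\zeta\le1$ make $s$ locally bounded, and elliptic estimates in a local Coulomb gauge then give smoothness. The horizon is the centre of the disc above, so it is an interior point for these estimates. There $W\propto\varrho^2$, and the radial part of the equation for $\zeta$ is that of a smooth elliptic operator on $\mathbb R^4$. Thus $\zeta$ is regular too, and $A_t=\phi_0\zeta$ vanishes on the horizon.

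**The order of the transition.** Let $\epsilon=(B_{c2}-B)/B_{c2}\in(0,\frac1{10}]$. By (10) and (12),

$$Q[\tau]\ge\epsilon\,Q[\tau]\ge\epsilon\int\Big(\frac{p^2}{4u^2}-W_m\Big)\tau^2 .$$

Put $K=\max(0,\,W_m+B_{c2}+1-p^2/4u^2)$, which is bounded and vanishes near $u=0$. Then (31) gives

$$\Omega\ge\int\big(\epsilon\tau^2-\epsilon K\tau^2+c_0\tau^4\big)\ge\epsilon\int\tau^2-\frac{\epsilon^2}{4c_0}\int K^2 . \tag{34}$$

If $\Omega\le0$, it follows that $\int\tau^2\le{\rm const}\cdot\epsilon|\Sigma|$. In that case (33) and (12) also give $\frac U2\int s^2\le W_m\int\bar s^2\le{\rm const}\int\tau^2$.

In the other direction, optimizing $\lambda$ in (32) gives $\min\Omega\le-{\rm const}\cdot\epsilon^2|\Sigma|$, while (31) gives $\epsilon B_{c2}\int s^2\ge-\Omega$.

We collect the results of this section. They hold for $1\le z<2$, $m^2\ge-(z+1)$ and every temperature.

**(i)** For $B\ge B_{c2}$, the normal state is the unique global minimizer of the free energy, on every cell and on the plane.

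**(ii)** For every $0<B<B_{c2}$ and every cell with quantized flux, the full equations have a regular vortex lattice solution. It minimizes the free energy on that cell and has $\Omega<0$.

**(iii)** The transition is of second order. For $0<\epsilon\le\frac1{10}$ the minimizer obeys

$$c\,\epsilon^2\le-\frac{\Omega}{|\Sigma|}\le C\epsilon^2,\qquad c\,\epsilon\le\frac1{|\Sigma|}\int|\chi|^2\le C\epsilon . \tag{35}$$

The constant $C$ depends only on $z$, $m^2$ and $\mu$, so the upper bounds hold uniformly for arbitrarily large cells. The constant $c>0$ may also depend on the shape of the cell and its flux number.

## 3 Droplet solution

We turn to the insulator/superconductor transition on the five-dimensional Lifshitz soliton used in [9],

$$ds^2=\frac{-dt^2+dx^2+dy^2}{u^2}+\frac{du^2}{u^2f}+\frac{f}{u^{2z}}d\xi^2,\qquad f=1-u^{z+3}. \tag{36}$$

The tip $u=1$ is smooth when $\xi$ has period $4\pi/(z+3)$. We take $z>0$ and $m^2\ge-(z+2)$, with the five-dimensional form of (3). As in [8, 9], we work in the sector where the fields do not depend on $\xi$ and $A_\xi=0$. The normal state has $\phi_0=\mu$.

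The free energy per unit length of the circle is again (8)–(9), now with

$$p=z+1,\qquad\nu=m^2+z+2\ge0,\qquad W=\mu^2 . \tag{37}$$

Inequality (13) holds with $C_0=1/U$, by (12). Since $W$ is constant, $B_{c2}=\mu^2-\Gamma$, where $\Gamma$ is the lowest eigenvalue of $-\mathcal D+V$. This is the eigenvalue estimated in [9] by the Sturm–Liouville method.

It remains to check (14). The trial function $u^p$ gives

$$\Gamma\le\tfrac12(p+1)(p+2)+\frac{p+2}{p}\,\nu\le\tfrac12p^2+\tfrac52p+3\nu\le\tfrac{13}4U+3\nu . \tag{38}$$

Choose the constant $X=\nu$. Then $X\le V$ and $\mathcal DX=0$. For $B_{c2}>0$ we also have $W=B_{c2}+\Gamma\le\frac{25}4\Lambda$. So (14) holds, and everything from (20) to (35) applies unchanged.

**Exact droplets.** The rest of this section applies to both backgrounds. Let $0<B<B_{c2}$, and let $\Sigma$ be the plane with polar coordinates $(\rho,\vartheta)$. We minimize $\Omega$ over the configurations

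$$\chi=\chi(\rho,u)\ \text{real},\qquad a=a_\vartheta(\rho,u)\,d\vartheta . \tag{39}$$

The linear droplet $\gamma=e^{-B\rho^2/4}$ has this form. By (32), the infimum is negative.

For (39) we have $|D\chi|^2=|\nabla s|^2+|A^0+a|^2s^2$, and

$$|A^0+a|^2+|a|^2\ge\tfrac12|A^0|^2=\tfrac18B^2\rho^2 .$$

Combine this with (12), (33) and $|a|^2\ge|a|^2\bar s^2/W_m$. For some $c_1>0$ we obtain

$$\Omega\ge\int\Big(\tfrac14|da|^2+\tfrac14|D\chi|^2+\big[c_1(\rho^2+u^{-2})-W_m\big]\bar s^2\Big). \tag{40}$$

The magnetic field thus confines the condensate even though the gauge field is free to respond.

The bracket in (40) is negative only on a set of finite measure, and $\bar s$ is bounded. So $\int|da|^2$, $\int|D\chi|^2$ and $\int\rho^2\bar s^2$ are bounded along a minimizing sequence.

In the region $\rho>\rho_0$, both $\int\bar s^2$ and the measure of the set where $s\ne\bar s$ are $O(\rho_0^{-2})$. By the $L^4$ bound of Section 2, the part of this region with $u\ge u_0$ contributes $O(\rho_0^{-1})$ to $\int s^2$. The region $u<u_0$ again contributes $O(u_0^2)$. No condensate escapes to infinity, and the compactness argument of Section 2 gives a minimizer with $\Omega<0$.

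The fields (39) are exactly those fixed by rotations and by reflection combined with complex conjugation. These transformations form a compact symmetry group of $\Omega$. Averaging any variation over the group shows that the minimizer is a critical point of the unrestricted functional. It is therefore a regular solution of the full equations.

We may replace $\chi$ by $|\chi|$. The strong maximum principle then gives $\chi>0$ for $u>0$. This localized, vortex-free solution is the exact droplet.

**Instability of droplets.** Let $(\chi,a,\zeta)$ be any finite-energy solution on the plane, symmetric or not, with $0<B<B_{c2}$. By cutting off $\alpha_0e^{-B\rho^2/4}$, we find a smooth compactly supported $\varphi$ with

$$q_0=\int\Big(|D^0\varphi|^2+(V-W)|\varphi|^2\Big)<0,$$

where $D^0$ is the covariant derivative of the normal state. Let $\varphi_{\mathbf y}$ be its magnetic translate by a planar vector $\mathbf y$. It has the same value of $q_0$.

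By (13) and the scalar equation of motion,

$$\Omega[\chi+\lambda\varphi_{\mathbf y},a]-\Omega[\chi,a]\le\lambda^2\int\Big(|D\varphi_{\mathbf y}|^2+\big(V-W\zeta^2+8C_0Ws^2\big)|\varphi_{\mathbf y}|^2\Big)+O(\lambda^3). \tag{41}$$

The functions $a$, $s$ and $\sqrt W(1-\zeta)$ are square integrable. Their norms on the support of $\varphi_{\mathbf y}$ therefore vanish as $|\mathbf y|\to\infty$, and the coefficient of $\lambda^2$ tends to $q_0<0$. The free energy can always be lowered by adding a small condensate far from the droplet.

The results of this section are the following.

**(i)** On the soliton, with $z>0$ and $m^2\ge-(z+2)$, the insulator is the unique global minimizer if and only if $\mu^2\le\Gamma+B$. For $\mu^2>\Gamma+B$, exact vortex lattices exist on every cell with quantized flux. The transition is of second order in the sense of (35).

**(ii)** In both backgrounds, an exact rotationally symmetric droplet with $\Omega<0$ exists for every $0<B<B_{c2}$.

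**(iii)** A localized condensate is never the equilibrium state. For $B\ge B_{c2}$ it has $\Omega>0$, and for $B<B_{c2}$ it is not a local minimum.

## 4 Conclusions and future scopes

The vortex and droplet solutions of [9] are zero modes at one value of the magnetic field. We have shown that this value is the exact phase boundary of the nonlinear probe theory, and that both kinds of solution exist at every lower positive field. The scaling $\psi\sim\epsilon^{1/2}$, which is the starting ansatz of [7, 9], follows in the mean-square sense from (35).

The mechanism can be read from the proof. Flux expulsion gains at most the term $\frac12h_1^2$ in (27). Where the electric potential is large, the Coulomb term $\frac{25}{36}w_1\tau^4$ outweighs it. Where the potential is small, as near the horizon, the unused gradient energy and the radial stiffness of the Maxwell field do so.

Lala observed that the anisotropy leaves the linear planar profiles unchanged. Our results give a nonlinear counterpart. In the stated ranges, $z$ moves the critical field, but it changes neither the order of the transition nor the existence of lattices and droplets.

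The analysis has limits, which suggest further work.

(i) The proof uses $\nu\ge0$. It does not cover the masses between the Breitenlohner–Freedman bound and $\nu=0$, the alternative quantization, or black holes with $z\ge2$. In particular, the numerical droplets of [12], which lie on the high-field side of the critical line, fall outside our setting. They use the alternative quantization and a position-dependent boundary field.

(ii) Above $B_{c2}$ we exclude condensates with $\Omega\le0$, but not static solutions with $\Omega>0$. Below $B_{c2}$ we have not compared cells of different shapes.

(iii) Backreaction adds a gravitational attraction, and a dynamical boundary photon [11] changes the boundary condition on $a$ used in (25). It would be useful to know how large either effect can be before (31) fails.
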